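\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ex}{\operatorname{ex}}

\title{A Tight Conditional Lower Bound for the $k$-Segmentation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dividing a sequence into regions of nearly constant density is a basic step in the analysis of genomes, signals, and databases. Given $n$ numbers and an integer $k$, the \emph{$k$-segmentation problem} asks for a division into $k$ segments that minimizes the squared deviation of the numbers from their segment means. Bellman's dynamic program solves it in $O(kn^2)$ time, and no superlinear lower bound has been known. We prove that, for $k$ equal to any fixed power of $n$, the problem requires $(kn)^{1-o(1)}$ time under the directed cycle hypothesis and $(n\sqrt k)^{1-o(1)}$ time under the $3$-uniform hyperclique hypothesis. Both bounds hold for integers of $O(\log n)$ bits, and the first is tight up to the $o(1)$. We also show that one extra segment removes the dependence on $k$: in $O(n\log^3 n)$ time one can find $k+1$ segments that fit at least as well as the best $k$ segments.
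\end{abstract}

\section{Introduction}

The input to the \emph{$k$-segmentation problem} is a sequence $S$ of numbers $a_1,\ldots,a_n$ and a positive integer $k\le n$. The \emph{density} $d(i,j)$ of the segment $a_i,\ldots,a_j$ is its mean, and its \emph{loss} is $\sum_{t=i}^j(a_t-d(i,j))^2$. A \emph{segmentation} is a set $X\subseteq\{0,\ldots,n\}$ of \emph{cuts} that contains $0$ and $n$. It divides $S$ into $\#X=|X|-1$ segments, whose total loss is $\loss(X)$. The goal is a segmentation with at most $k$ segments and the least possible loss, which we denote by $E_k$. The \emph{penalized version} asks instead to minimize $\loss(X)+\lambda\cdot\#X$ for a given $\lambda>0$.

One source of the problem is the uneven composition of genomes. Chung and Lu~\cite{CL} showed how to find a single densest segment of constrained width, such as a GC-rich region, in linear time. A description of the whole sequence calls for a segmentation, and optimal segmentations are used for this purpose in the study of DNA composition~\cite{AL,BBM} and copy number~\cite{Picard}. The same problem is known as multiple change-point detection in statistics and as the construction of V-optimal histograms in databases~\cite{Jagadish}.

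Fisher~\cite{Fisher} and Bellman~\cite{Bellman} gave the classical dynamic program, which takes $O(kn^2)$ time. The penalized version takes $O(n^2)$ time~\cite{Jackson}. Pruning methods~\cite{Killick,Rigaill,Maidstone,DUST} are much faster on typical data but remain quadratic in the worst case. Guha, Koudas, and Shim~\cite{GKS} and Tatti~\cite{Tatti} approximate $E_k$ within a factor $1+\epsilon$ in $O(n)+k^3\epsilon^{-2}\log^{O(1)}n$ time. Acharya et al.~\cite{Acharya} obtain $O(k)$ segments with loss $O(E_k)$ in linear time. When $S$ is sorted, the losses have the Monge property, and the problem can be solved exactly in almost linear time for every $k$~\cite{AST,Schieber}. We know of no earlier result that rules out the same running time for unsorted input.

Our main result, Theorem~\ref{thm:reduction}, is that $k$-segmentation can simulate the search for a short cycle through one of $\Theta(k)$ given vertices in an arbitrary directed graph with $n/\log^{O(1)}n$ edges. It follows that the problem needs $(kn)^{1-o(1)}$ time under the cycle hypothesis and $(n\sqrt k)^{1-o(1)}$ time under the hyperclique hypothesis (Theorem~\ref{thm:hard}). The first bound cannot be raised, since $O(kn\log^2n)$ time suffices (Theorem~\ref{thm:upper}). Our second result is that the hardness disappears if one more segment is allowed: a segmentation with at most $k+1$ segments and loss at most $E_k$ can be found in $O(n\log^3n)$ time (Theorem~\ref{thm:extra}). The lower bounds are conditional. They use integers of polynomial size, and we do not prove them for binary sequences.

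The proofs rest on one identity. Let $P_i=(i,a_1+\cdots+a_i)$, and let $\phi(w,y)=y^2/w$ for $w>0$. The \emph{gain} of a segmentation $X$ is the sum of $\phi(P_j-P_i)$ over its consecutive cuts $i<j$. It equals $\sum_t a_t^2-\loss(X)$. Direct calculation gives
\begin{equation}\label{eq:main}
\phi(w_1,y_1)+\phi(w_2,y_2)-\phi(w_1+w_2,y_1+y_2)
=\frac{w_1w_2}{w_1+w_2}\left(\frac{y_1}{w_1}-\frac{y_2}{w_2}\right)^2 .
\end{equation}
Thus adding a cut never increases the loss. Equation~(\ref{eq:main}) also measures how far a chord is from passing through a given point. We use it to reward exactly those segmentations whose chords pass through a prescribed row of points, the \emph{foci}. A cut between two foci then transfers us from a line through one focus to a line through the next, and so acts as an edge of a graph. The budget $k$ checks that the resulting path ends where it began. This last device, two chains whose lengths must have a fixed sum, was used for automata by Potechin and Shallit~\cite{PS} and for hop-bounded paths by Kociumaka and Polak~\cite{KP}.

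Section~\ref{sec:main} gives the reduction for a restricted class of graphs. Section~\ref{sec:general} removes the restriction and derives the lower bounds. Section~\ref{sec:upper} gives the matching algorithm, and Section~\ref{sec:extra} shows how to use an extra segment. The reductions run on a word RAM with $O(\log n)$-bit words. The algorithms run on a real RAM with square roots.

\section{The main reduction}\label{sec:main}

We write $[i,j]$ for the set of integers from $i$ to $j$.

\subsection{A variant version with marks}

An instance of the \emph{variant} consists of the following.
\begin{itemize}
\item Integer points $v_0,\ldots,v_{M+1}$, called \emph{marks}, listed from left to right. The coordinates of a mark $v$ are $x(v)$ and $y(v)$. Consecutive abscissas differ by at least $20$.
\item Two rational \emph{potentials} $p(v)$ and $q(v)$ for each mark.
\item An integer $r\in[1,M]$.
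\end{itemize}
Let $v^\pm=(x(v)\pm1,y(v))$. For a mark $u$ to the left of a mark $v$, define
\[
g(u,v)=\phi(v^--u^+),\qquad \df(u,v)=q(v)-p(u)-g(u,v).
\]
We call $\df(u,v)$ the \emph{defect} of the pair. A \emph{route} goes from $v_0$ to $v_{M+1}$ and visits exactly $r$ other marks, from left to right. Let $\Delta^*$ be the least total defect of the steps of a route.

\begin{lemma}\label{lem:marks}
Let $n=x(v_{M+1})-x(v_0)-2$, and let $B\ge\max(n,100)$ be an integer upper bound on all $|y(v)|$, $|p(v)|$, and $|q(v)|$. With $O(n)$ arithmetic operations and roundings one can compute a number $T$ and a sequence of $n$ integers, each of absolute value at most $B^{16}$, for which
\[
\bigl|E_{3r+1}-T-B^{20}\Delta^*\bigr|\le B^{17}.
\]
\end{lemma}

\begin{proof}
Let $H=B^5$ and $Z=B^{10}$. Call $v_1,\ldots,v_M$ the \emph{inner} marks, and call their abscissas \emph{peaks}. For an inner mark $v$, obtain $h_v$ by rounding $H+(p(v)-q(v))/(4H)$ down to a multiple of $1/Z$. Then $|h_v-H|\le B^{-4}$, and expanding the square gives
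\begin{equation}\label{eq:height}
\bigl|2h_v^2-2H^2-(p(v)-q(v))\bigr|\le 4H/Z+2B^{-8}\le5B^{-5}.
\end{equation}
For $t\in[x(v_0)+1,\,x(v_{M+1})-1]$, let $v$ be the last mark with $x(v)\le t+1$. Put $Y(t)=y(v)+h_v$ if $t$ is a peak, and $Y(t)=y(v)$ otherwise. The sequence consists of the $n$ integers $Z\cdot(Y(t)-Y(t-1))$. We index cuts by $t$ and measure gains in units of $Z^2$, so the points $P_i$ may be replaced by the points $(t,Y(t))$.

A \emph{triple} is a set of cuts $\{x(v)-1,x(v),x(v)+1\}$ with $v$ an inner mark. We claim that the interior cuts of every optimal segmentation with at most $3r+1$ segments form $r$ triples.

Let $Y^\circ(t)$ be $H$ at the peaks and $0$ elsewhere. Since $|Y-Y^\circ|\le B+1$, replacing $Y$ by $Y^\circ$ changes the gain of a segment by at most $7BH$. It therefore changes the gain of a segmentation by at most $7B^2H<H^2/10$.

Under $Y^\circ$, a segment of length $w$ gains $H^2/w$ if exactly one of its ends is a peak, and gains nothing otherwise. Charge this gain to the peak. The \emph{cell} of a peak consists of the positions within distance $9$ of it. The cells are disjoint and avoid the two ends of the sequence. Consider a cell with $\kappa$ cuts. If its peak is not a cut, the charge is $0$. Otherwise the charge is at most
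\begin{itemize}
\item $0.2H^2$ if $\kappa=1$, and $1.1H^2$ if $\kappa=2$;
\item $1.5H^2$ if $\kappa=3$ and the cuts do not form a triple;
\item $2H^2$ in every case.
\end{itemize}
So the charge is at most $(2\kappa/3-1/5)H^2$, unless the cell has no cuts or exactly a triple, in which case it is at most $(2\kappa/3)H^2$. There are at most $3r$ interior cuts. Hence $r$ triples gain $2rH^2$ under $Y^\circ$, and every other choice gains at most $(2r-1/5)H^2$. This proves the claim.

A choice of $r$ triples corresponds to a route $u_0,\ldots,u_{r+1}$. Its gain under $Y$ is
\[
\sum_{i=0}^r g(u_i,u_{i+1})+\sum_{i=1}^r2h_{u_i}^2 .
\]
By (\ref{eq:height}) and telescoping, this is within $B^{-3}$ of
\[
2rH^2+q(v_{M+1})-p(v_0)-\sum_{i=0}^r\df(u_i,u_{i+1}).
\]
The lemma follows with $T=\sum_t a_t^2-Z^2\bigl(2rH^2+q(v_{M+1})-p(v_0)\bigr)$.
\end{proof}

\subsection{Our reduction for gentle relations}

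A set $R$ of integer pairs is \emph{gentle} if any two of its pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ satisfy
\[
|\alpha-\alpha'|+|\beta-\beta'|\le5\,\bigl|(\beta-\beta')-(\alpha-\alpha')\bigr|.
\]
Suppose that we are given integers $1\le K\le m$ and nonempty gentle relations $R_1,\ldots,R_L\subseteq[-3m,3m]^2$. Suppose also that the first coordinates in $R_1$ and the second coordinates in $R_L$ lie in $[1,K]$. A \emph{loop} is a sequence $\alpha_0,\ldots,\alpha_L$ with $\alpha_0=\alpha_L$ and $(\alpha_{t-1},\alpha_t)\in R_t$ for all $t$. We build an instance of the variant that detects whether a loop exists.

Let
\[
\Lambda=1000L,\qquad D=10^5m\Lambda,\qquad \sigma(\alpha)=1+\alpha\Lambda/D .
\]
The \emph{foci} are the points $O_t=(2tD,0)$ for $t\in[0,L]$. \emph{Track $\alpha$ through $O_t$} is the line through $O_t$ with slope $(-1)^{t+1}\sigma(\alpha)$. The marks form $L+2$ \emph{clusters}, and cluster $t$ will lie close to the point $C_t=((2t-1)D,(-1)^tD)$. For $i\in[0,2K]$, let $w_i=D+20(2K-i)$.
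\begin{itemize}
\item For $t\in[1,L]$, cluster $t$ has one point for each $(\alpha,\beta)\in R_t$. It is the intersection of track $\alpha$ through $O_{t-1}$ and track $\beta$ through $O_t$. Its \emph{in-track} is $\alpha$ and its \emph{out-track} is $\beta$.
\item Cluster $0$ has points $b_0,\ldots,b_{2K}$. The out-track of $b_i$ is $i/2$ for even $i$ and $20m$ for odd $i$. The point lies on that track through $O_0$, at horizontal distance $w_i$ to the left of $O_0$.
\item Cluster $L+1$ has points $e_{2K},\ldots,e_0$. The in-track of $e_i$ is $K+1-i/2$ for even $i$ and $20m$ for odd $i$. The point lies on that track through $O_L$, at horizontal distance $w_i$ to the right of $O_L$.
\end{itemize}
To turn each point into a mark, round down both its abscissa and its distance from the horizontal axis. The first mark is $b_0$ and the last is $e_0$.

For a mark $v$ of cluster $t$, put
\[
p(v)=-\phi(O_t-v^+)\quad\mbox{if }t\le L,\qquad\qquad q(v)=\phi(v^--O_{t-1})\quad\mbox{if }t\ge1 .
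\]
For $i\ge1$, choose $q(b_i)$ and $p(e_i)$ so that $\df(b_{i-1},b_i)=\df(e_i,e_{i-1})=0$. Set the unused potentials $q(b_0)$ and $p(e_0)$ to $0$. Finally, let $r=2K+L+2$. There are at least $4K+L\ge r$ inner marks.

\begin{lemma}\label{lem:position}
The following statements hold.
\begin{enumerate}
\item For each mark $v$ of cluster $t$, the points $v^-$ and $v^+$ differ from $C_t$ by at most $D/1000$ in each coordinate.
\item The abscissas of any two marks differ by at least $20$.
\item If $u$ lies to the left of $v$ in a cluster $t\in[1,L]$, then $g(u,v)\le D/100$.
\item In clusters $0$ and $L+1$, we have $g(u,v)\ge16m^2\Lambda^2$ for consecutive marks and $g(u,v)\le12m^2\Lambda^2$ for all other pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in[1,L]$. The point for $(\alpha,\beta)$ has horizontal distance $w$ from $O_{t-1}$ and distance $h$ from the axis, where
\[
w=\frac{2D\,\sigma(\beta)}{\sigma(\alpha)+\sigma(\beta)},\qquad
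h=\frac{2D\,\sigma(\alpha)\sigma(\beta)}{\sigma(\alpha)+\sigma(\beta)} .
\]
For real $\alpha$ and $\beta$ of absolute value at most $3m$, both values of $\sigma$ are within $3\cdot10^{-5}$ of $1$. Hence $-\partial w/\partial\alpha$, $\partial w/\partial\beta$, $\partial h/\partial\alpha$, and $\partial h/\partial\beta$ all lie between $0.499\Lambda$ and $0.501\Lambda$. Since $w=h=D$ at $\alpha=\beta=0$, both $w$ and $h$ are within $4m\Lambda$ of $D$. As $D/1000=100m\Lambda$, Statement~1 holds for these clusters.

Take two distinct pairs of $R_t$, and let $z=|\alpha-\alpha'|+|\beta-\beta'|$, so that $1\le z\le12m$. By gentleness, their values of $w$ differ by at least $\Lambda z/10-\Lambda z/1000$. Their values of $h$ differ by at most $0.501\Lambda z$. After rounding, the abscissas therefore differ by at least $2+\Lambda z/12\ge 20$, and the ordinates by at most $\Lambda z$. So $g(u,v)\le12\Lambda z\le144m\Lambda\le D/100$.

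In clusters $0$ and $L+1$, consecutive abscissas differ by $20$, and $0\le w_i-D\le40m$. A mark with index $i$ on track $\tau$ has distance $\lfloor w_i+\tau\Lambda w_i/D\rfloor$ from the axis. This distance lies in $[D,D+3m\Lambda]$ for even $i$ and in $[D+20m\Lambda,D+21m\Lambda]$ for odd $i$. Statement~1 follows for these clusters, and Statement~2 is now proved within clusters and, by Statement~1, between them. Statement~4 follows from $17^2/18\ge16$ and $21^2/38\le12$.
\end{proof}

A pair $(u,v)$ of marks, with $u$ to the left of $v$, is a \emph{link} in either of two cases: $u$ and $v$ are consecutive marks of cluster $0$ or of cluster $L+1$; or they lie in consecutive clusters and the out-track of $u$ equals the in-track of $v$.

\begin{lemma}\label{lem:defect}
A link within a cluster has defect $0$. A link between clusters has defect between $0$ and $33/D$. Every other pair has defect at least $\Lambda^2/(3D)$.
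\end{lemma}

\begin{proof}
The first statement holds by construction. Let $u$ lie in cluster $t$ and $v$ in cluster $t'$. By Lemma~\ref{lem:position}(1), the quantities $\phi(O_t-u^+)$ and $\phi(v^--O_{t'-1})$, whenever defined, lie between $0.99D$ and $1.01D$.
\begin{itemize}
\item Case 1: $t'=t+1$. Here
\[
\df(u,v)=\phi(O_t-u^+)+\phi(v^--O_t)-\phi(v^--u^+).
\]
By (\ref{eq:main}), this equals $c\,(\sigma_1-\sigma_2)^2$, where $0.49D\le c\le0.51D$ and $\sigma_1,\sigma_2$ are the slopes of $O_t-u^+$ and $v^--O_t$. Each of $u^+$ and $v^-$ is within $2$ horizontally and $1$ vertically of a point on its track through $O_t$. So each slope is within $4/D$ of the slope of that track.

If the two tracks are equal, then $|\sigma_1-\sigma_2|\le8/D$, and the defect is at most $33/D$. Otherwise $|\sigma_1-\sigma_2|\ge(\Lambda-8)/D$, and the defect is at least $\Lambda^2/(3D)$.

\item Case 2: $t'\ge t+2$. The vector $v^--u^+$ has width at least $3.99D$ and height at most $2.002D$ in absolute value. So $g(u,v)\le1.01D$, while $q(v)-p(u)\ge1.98D$.

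\item Case 3: $t=t'\in[1,L]$. Again $q(v)-p(u)\ge1.98D$, and $g(u,v)\le D/100$ by Lemma~\ref{lem:position}(3).

\item Case 4: $t=t'\in\{0,L+1\}$, and the marks are not consecutive. For $j\le i-2$, Lemma~\ref{lem:position}(4) gives
\begin{align*}
\df(b_j,b_i)&=p(b_{i-1})-p(b_j)+g(b_{i-1},b_i)-g(b_j,b_i)\\
&\ge-0.02D+4m^2\Lambda^2\ \ge\ 2m^2\Lambda^2 .
\end{align*}
The same bound holds for $\df(e_i,e_j)=q(e_j)-q(e_{i-1})+g(e_i,e_{i-1})-g(e_i,e_j)$.
\end{itemize}
In Cases 2--4 the defect exceeds $\Lambda^2/(3D)$.
\end{proof}

\begin{lemma}\label{lem:loop}
In $O(mL^2)$ time one can compute an integer $\tau$ and a sequence of $n=\Theta(mL^2)$ integers, each of absolute value at most $n^{32}$, with the following property for $k=6K+3L+7$. If a loop exists, then $E_k<\tau-1$. Otherwise $E_k>\tau+1$.
\end{lemma}

\begin{proof}
Consider a path from $b_0$ to $e_0$ that uses only links. It starts with $b_0,\ldots,b_i$, visits one mark in each of the clusters $1,\ldots,L$, and ends with $e_j,\ldots,e_0$. Its tracks form a sequence $\alpha_0,\ldots,\alpha_L$ with $(\alpha_{t-1},\alpha_t)\in R_t$. Since $\alpha_0,\alpha_L\in[1,K]$, we must have $i=2\alpha_0$ and $j=2(K+1-\alpha_L)$. Conversely, every such sequence gives such a path. The path has
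\[
i+L+j=r+2(\alpha_0-\alpha_L)
\]
inner marks, so it is a route exactly when $\alpha_0=\alpha_L$.

By Lemma~\ref{lem:defect}, a loop therefore gives $\Delta^*\le33(L+1)/D\le66L/D$. If there is no loop, every route has a step that is not a link. All defects are nonnegative, so $\Delta^*\ge\Lambda^2/(3D)>10^5L/D$.

We have $n=2(L+1)D+80K-2=\Theta(mL^2)$. All ordinates and potentials have absolute value at most $D^2$, and the potentials are fractions with $O(\log n)$ bits. Apply Lemma~\ref{lem:marks} with $B=n^2$, and put $\tau=\lceil T+100LB^{20}/D\rceil$. Since $3r+1=k$ and $B^{20}/D\ge B^{19}$, the lemma follows.
\end{proof}

\section{Coping with arbitrary graphs}\label{sec:general}

In the \emph{layered cycle problem}, a directed graph has layers $V_0,\ldots,V_\ell$ and at most $m$ edges, each going from one layer to the next. Both $V_0$ and $V_\ell$ are labeled by $[1,K]$, where $K\le m$. The question is whether, for some $i$, there is a path from vertex $i$ of $V_0$ to vertex $i$ of $V_\ell$.

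We may assume that each pair of consecutive layers is joined by an edge. After removing isolated vertices from the inner layers, we may also assume that every layer is labeled within $[1,m]$. The edges between two layers need not form a gentle relation, but radix sorting breaks them into a few relations that do.

\begin{lemma}\label{lem:radix}
Every nonempty set $A\subseteq[1,m]^2$ of at most $m$ edges is the composition of $2\lceil\log_2(m+1)\rceil+2$ nonempty gentle relations contained in $[-3m,3m]^2$. They can be computed in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
Call a relation \emph{decreasing} if $(\alpha-\alpha')(\beta-\beta')\le0$ for any two of its pairs. Every decreasing relation is gentle.

List the edges of $A$ in nonincreasing order of their tails, at positions $1,\ldots,|A|$. The first relation pairs the tail of each edge with its position. It is decreasing.

Next, process the bits of the heads, from the least significant to the most significant, using two relations for each bit. The first sends the position $\pi$ of an edge to $3mc-\pi$, where $c\in\{0,1\}$ is the current bit of its head. This relation is decreasing among edges with the same bit. For edges with different bits,
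\[
|\alpha-\alpha'|+|\beta-\beta'|\le5m\qquad\mbox{and}\qquad|(\beta-\beta')-(\alpha-\alpha')|\ge m .
\]
So the relation is gentle. The second relation sends the distinct values $3mc-\pi$, taken in decreasing order, to the new positions $1,\ldots,|A|$. It is decreasing. Together, the two relations move the edges with $c=1$ to the front and preserve the order within each class.

After the last bit, the edges are in nonincreasing order of their heads. The final relation pairs the position of each edge with its head, and it is decreasing. Each intermediate value belongs to exactly one edge, so the composition is $A$.
\end{proof}

\begin{theorem}\label{thm:reduction}
An instance of the layered cycle problem can be transformed deterministically, in $O(n)$ time, into an integer $\tau$ and an instance of $k$-segmentation with
\[
n=\Theta(m\ell^2\log^2m),\qquad k=6K+O(\ell\log m),
\]
whose entries are integers of absolute value at most $n^{32}$. If the answer is yes, then $E_k<\tau-1$. Otherwise $E_k>\tau+1$.
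\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:radix} to each pair of consecutive layers. This gives $L=\Theta(\ell\log m)$ gentle relations, which have a loop exactly when the answer is yes. Now apply Lemma~\ref{lem:loop}.
\end{proof}

We use the following two hypotheses, both about randomized algorithms on the word RAM. Neither is among those recently refuted by Alman and Vassilevska Williams~\cite{AVW}.
\begin{description}
\item[\rm\em Cycle hypothesis~\cite{Ancona}.] For every $\epsilon>0$ there is an $\ell$ such that cycles of length $\ell$ in directed graphs with $m$ edges cannot be detected in $O(m^{2-\epsilon})$ time.
\item[\rm\em Hyperclique hypothesis~\cite{LVW}.] For every $h>3$ and $\epsilon>0$, cliques of size $h$ in $3$-uniform hypergraphs with $N$ vertices cannot be detected in $O(N^{h-\epsilon})$ time.
\end{description}

\begin{theorem}\label{thm:hard}
Let $0<\gamma\le1$ and $\epsilon>0$. Consider a word-RAM algorithm, possibly randomized, that finds an optimal segmentation, or merely computes $E_k$ to within $1$, whenever $k\le n^\gamma$ and the entries are integers of absolute value at most $n^{32}$.
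\begin{enumerate}
\item If it runs in $O(n^{1+\gamma-\epsilon})$ time, then the cycle hypothesis is false.
\item If it runs in $O(n^{1+\gamma/2-\epsilon})$ time, then the hyperclique hypothesis is false.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\epsilon\le\gamma/2$, and that repetition has made the error probability polynomially small. The loss of a given segmentation can be evaluated to within $1$ in linear time. If $\ell$ is fixed, $K\le\lceil m^\gamma\rceil$, and $m$ is large, then Theorem~\ref{thm:reduction} gives $k\le n^\gamma$. So the algorithm decides such instances of the layered cycle problem.

Statement 1. Fix $\ell$. As in color coding~\cite{AYZ}, color the vertices at random with the residues modulo $\ell$, and keep only the edges that increase the color by one. Make two copies of color $0$, to serve as $V_0$ and $V_\ell$. A given $\ell$-cycle survives with probability at least $\ell^{-\ell}$, so constantly many trials suffice.

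Divide the non-isolated vertices of color $0$ into $O(m^{1-\gamma})$ groups of size at most $\lceil m^\gamma\rceil$, and solve one instance for each group. The total time is
\[
m^{1-\gamma}\cdot m^{1+\gamma-\epsilon}\log^{O(1)}m=O(m^{2-\epsilon/2}),
\]
and this bound holds for every $\ell$.

Statement 2. We adapt the sliding windows of Lincoln, Vassilevska Williams, and Williams~\cite{LVW}. Let
\[
z=\lceil10/\epsilon\rceil,\qquad c=\lfloor\gamma z/2\rfloor-1,\qquad f=z-2c-1,\qquad h=3c+f .
\]
Then $c\ge8$, $f\ge1$, and $h\ge z(1+\gamma/2)-3$. We seek a clique as an assignment of vertices to $3c$ cyclically ordered slots and $f$ extra slots.

For $t\in[0,3c]$, let $U_t$ consist of all assignments to the extra slots and to slots $t,\ldots,t+2c-1$ modulo $3c$. For $t<3c$, consider each assignment to the extra slots and to slots $t,\ldots,t+2c$ in which every three slots hold a hyperedge. It contributes an edge from its restriction in $U_t$ to its restriction in $U_{t+1}$. Add a first layer and a last layer, each consisting of the assignments to slots $0,\ldots,2c-1$. Join the first layer to $U_0$, and $U_{3c}$ to the last layer, by consistency.

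A path whose two ends carry the same assignment gives a single value to every slot. Any three cyclic slots lie among some $2c+1$ consecutive ones, so every three slots hold a hyperedge. Conversely, a clique yields such a path. We may take $m=(3c+2)N^z$, and then $K=N^{2c}\le m^\gamma$. The running time is $N^{z(1+\gamma/2-\epsilon)}\log^{O(1)}N=O(N^{h-1})$.
\end{proof}

\section{A matching algorithm}\label{sec:upper}

This section shows that the exponent in Theorem~\ref{thm:hard}(1) is the right one, and it supplies a subroutine for Section~\ref{sec:extra}. It combines the functional representation of Rigaill~\cite{Rigaill} with a sweep modeled on farthest-site Voronoi diagrams of discs~\cite{Rappaport}.

A \emph{pass} computes
\[
G_j=\max_{i<j}\bigl(F_i+\phi(P_j-P_i)\bigr)\qquad(1\le j\le n),
\]
together with the maximizing indices. Each weight $F_i\in\mathbb R\cup\{-\infty\}$ may depend on $G_i$. One pass with $F_0=0$ and $F_i=G_i-\lambda$ solves the penalized version. Bellman's program for $k$ segments consists of $k$ passes, each taking its weights from the previous one. A pass is performed by setting every $G_j$ to $-\infty$ and calling $\mbox{\sc pass}(0,n)$, shown in Figure~\ref{fig:pass}.

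\begin{figure}[ht]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=\kill
\>{\bf subroutine} $\mbox{\sc pass}(l,r)$\\
1\>\>{\bf if} $l=r$ {\bf then} fix the weight $F_l$ and {\bf return};\\
2\>\>let $c=\lfloor(l+r)/2\rfloor$ and {\bf call} $\mbox{\sc pass}(l,c)$;\\
3\>\>for all $j\in[c+1,r]$, let $G_j=\max\bigl(G_j,\ \max_{i\in[l,c]}(F_i+\phi(P_j-P_i))\bigr)$;\\
4\>\>{\bf call} $\mbox{\sc pass}(c+1,r)$;
\end{tabbing}
\hrule
\caption{One pass of the dynamic program.}\label{fig:pass}
\end{figure}

It remains to implement Step~3, where we discard all indices of weight $-\infty$. Write $P_i=(i,y_i)$, and let $\Theta$ be the real interval from $\min_ta_t-1$ to $\max_ta_t+1$. The function $2\theta y-\theta^2w$ has its maximum $\phi(w,y)$ at $\theta=y/w$, and every density lies in $\Theta$. Hence
\[
F_i+\phi(P_j-P_i)=\max_{\theta\in\Theta}\bigl(f_i(\theta)+2\theta y_j-\theta^2j\bigr),\qquad\mbox{where } f_i(\theta)=F_i-2\theta y_i+\theta^2i .
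\]
Let $s=r-l+1$. Any two of the parabolas $f_l,\ldots,f_c$ meet at most twice. So their upper envelope over $\Theta$ has fewer than $2s$ arcs and can be computed in $O(s\log s)$ time~\cite{SA}. For an arc $A$ of $f_i$ over a closed interval $\Theta_A$, and for $x>c$, let
\[
W_A(x,y)=\max_{\theta\in\Theta_A}\bigl(f_i(\theta)+2\theta y-\theta^2x\bigr).
\]
Step~3 amounts to finding, for each $j$, an arc that maximizes $W_A(P_j)$.

For arcs $A,A',A''$ in left-to-right order, say that $A'$ is \emph{hidden at $x$} by the other two if
\[
W_{A'}(x,y)\le\max\bigl(W_A(x,y),W_{A''}(x,y)\bigr)\quad\mbox{for all real }y .
\]
For fixed $x$, each of these functions of $y$ has at most three linear or quadratic pieces. The condition can therefore be tested in $O(1)$ time.

\begin{lemma}\label{lem:hidden}
The following statements hold.
\begin{enumerate}
\item If $A'$ is hidden at $x$, then it is hidden at every $x'$ with $c<x'<x$.
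\item If $W_{A'}(x,y)\le\min(W_A(x,y),W_{A''}(x,y))$ for some $y$, then $A'$ is hidden at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1. Suppose that $W_{A'}$ exceeds both other functions at $(x',y)$, and that it is attained there at $\theta^*$. Move the point by $(x-x')(1,\theta^*)$. The objective at $\theta$ increases by $(x-x')(2\theta\theta^*-\theta^2)$, which is largest at $\theta=\theta^*$. So $W_{A'}$ also exceeds both other functions at the new point, whose abscissa is $x$.

Statement 2. As a function of $y$, each $W_A$ has all its slopes in $2\Theta_A$. Hence $W_{A'}-W_A$ and $W_{A''}-W_{A'}$ are nondecreasing in $y$. It follows that $W_{A'}\le W_A$ below the given $y$, and $W_{A'}\le W_{A''}$ above it.
\end{proof}

\begin{theorem}\label{thm:upper}
A pass takes $O(n\log^2n)$ time. Thus the penalized version can be solved in $O(n\log^2n)$ time, and $k$-segmentation in $O(kn\log^2n)$ time.
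\end{theorem}

\begin{proof}
It suffices to perform Step~3 in $O(s\log s)$ time. Keep the arcs in a balanced search tree. The \emph{deadline} of an arc with two neighbors is the largest $j\in[c+1,r]$ at which those neighbors hide it, or $c$ if there is no such $j$. By Lemma~\ref{lem:hidden}(1), a deadline can be found by binary search. Keep the deadlines in a priority queue.

Process $j=r,r-1,\ldots,c+1$ in turn. While some arc has deadline at least $j$, delete it and recompute the deadlines of its neighbors. By Lemma~\ref{lem:hidden}(1), a deletion does not change the maximum for $j$ or for any later query.

When the deletions stop, Lemma~\ref{lem:hidden}(2) shows that no interior arc has a value $W_A(P_j)$ that is at most the values of both its neighbors. The values therefore increase strictly and then decrease strictly, with at most one tie at the top. A binary search finds the maximum. There are $O(s)$ deletions, deadline computations, and queries, and each takes $O(\log s)$ time.
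\end{proof}

The match with Theorem~\ref{thm:hard} does not depend on real arithmetic. For integer entries of polynomial size, round the weights down to multiples of $1/n$ before each pass. Every test is then the sign of a constant-size radical expression in $O(\log n)$-bit integers, which a word RAM decides in $O(1)$ time by repeated squaring. The resulting value of $E_k$ is correct to within $1$.

\section{Exploiting one extra segment}\label{sec:extra}

For Monge losses, optimal penalized solutions on the two sides of $k$ can be spliced into an optimal solution with exactly $k$ segments~\cite{AST}. By Theorem~\ref{thm:hard}, we cannot expect this in general. However, (\ref{eq:main}) permits a splice at the price of one cut. The remaining difficulty is that the right penalty is known only approximately, while we want a loss of at most $E_k$ exactly.

Assume that $k<n$. Let $\delta$ be the $k$-th largest of the numbers $|a_{t+1}-a_t|$. Any $k$ segments keep one of the $k$ largest differences inside a segment. Cutting at the $k-1$ largest differences leaves each entry within $n\delta$ of the mean of its segment. Hence
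\begin{equation}\label{eq:estimate}
\delta^2/2\le E_k\le n^3\delta^2 .
\end{equation}
If $\delta=0$, those cuts are optimal, so assume that $\delta>0$. Write $\ex(X)=\loss(X)-E_k$.

\begin{lemma}\label{lem:bisect}
With $O(\log n)$ passes one can find segmentations $X_1$ and $X_2$ with $\#X_1=k-\mu$ and $\#X_2=k+\nu$, where $\mu\ge0$ and $\nu\ge1$, such that
\[
\nu\ex(X_1)+\mu\ex(X_2)\le E_k/n^2 .
\]
If $\mu=0$, then $\loss(X_1)=E_k$.
\end{lemma}

\begin{proof}
Let $\lambda_1=2n^3\delta^2$ and $\lambda_2=\delta^2/(4n)$. Since $\lambda_1>E_k$, an optimal solution $X_1$ for penalty $\lambda_1$ has at most $k$ segments. Since $n\lambda_2<E_k$, an optimal solution $X_2$ for penalty $\lambda_2$ has more than $k$ segments.

Bisect the interval between the two penalties, preserving these two facts, until $\lambda_1-\lambda_2\le\delta^2/(2n^4)$. This takes $O(\log n)$ passes. Comparing each $X_i$ with an optimal $k$-segmentation gives $\ex(X_1)\le\lambda_1\mu$ and $\ex(X_2)\le-\lambda_2\nu$. So the left side of the desired inequality is at most $\mu\nu(\lambda_1-\lambda_2)$, which is at most $E_k/n^2$ by (\ref{eq:estimate}).
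\end{proof}

For each cut $t\in X_2$, define
\[
Y_t=(X_2\cap[0,t])\cup(X_1\cap[t,n]).
\]
Then $Y_0=X_1$ and $Y_n=X_2$. All the numbers $\#Y_t$ and $\loss(Y_t)$ can be tabulated in $O(n)$ time with prefix sums.

When $t$ advances to the next cut of $X_2$, the count $\#Y_t$ rises by at most one. Consequently, if $t_1<t_2$ and $\#Y_{t_1}<c<\#Y_{t_2}$, then binary search finds a cut $t\in X_2$ with $t_1<t<t_2$ and $\#Y_t=c$.

\begin{lemma}\label{lem:splice}
Let $t_1<t<t_2$ be cuts of $X_2$ with $\#Y_{t_1}=k-\mu$, $\#Y_{t_2}=k+\nu$, and $\#Y_t=k+\nu-\mu$. Then
\[
Q=(Y_{t_1}\cap[0,t])\cup(Y_{t_2}\cap[t,n])
\]
has at most $k+1$ segments, and $\loss(Q)\le\loss(Y_{t_1})+\loss(Y_{t_2})-\loss(Y_t)$.
\end{lemma}

\begin{proof}
Both $Y_{t_1}\cup\{t\}$ and $Y_{t_2}$ have a cut at $t$. Exchanging their parts to the right of $t$ produces $Q$ and $Y_t$. The exchange preserves the total number of segments and the total loss. Adding $t$ to $Y_{t_1}$ creates at most one segment and, by (\ref{eq:main}), does not increase the loss.
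\end{proof}

\begin{lemma}\label{lem:cut}
For every segmentation $Y$ with positive loss, one can find in $O(n)$ time an additional cut that lowers the loss by at least $\loss(Y)/n^2$.
\end{lemma}

\begin{proof}
Some entry differs from the mean of its segment by at least $\sqrt{\loss(Y)/n}$. Subtract this mean from the entries of that segment. One of the two prefix sums of the segment that are adjacent to the entry, say $\rho$, satisfies $\rho^2\ge\loss(Y)/(4n)$. Since $\rho\ne0$, its position is interior to the segment. By (\ref{eq:main}), cutting there into lengths $w_1$ and $w_2$ lowers the loss by $\rho^2(1/w_1+1/w_2)\ge4\rho^2/n$.
\end{proof}

The algorithm in Figure~\ref{fig:extra} runs the subtractive form of Euclid's algorithm on $(\mu,\nu)$. Each step offers a candidate with at most $k+1$ segments.

\begin{figure}[ht]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf algorithm} $\mbox{\sc extra}$\\
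1\>\>compute $X_1,X_2,\mu,\nu$ by Lemma~\ref{lem:bisect}; {\bf if} $\mu=0$ {\bf then return} $X_1$;\\
2\>\>let $t_1=0$ and $t_2=n$;\\
3\>\>{\bf loop} \{\\
4\>\>\>find $t\in X_2$ with $t_1<t<t_2$ and $\#Y_t=k+\nu-\mu$;\\
5\>\>\>record $(t_1,t,t_2)$ with the value $\loss(Y_{t_1})+\loss(Y_{t_2})-\loss(Y_t)$;\\
6\>\>\>{\bf if} $\mu=\nu$ {\bf then exit} the loop;\\
7\>\>\>{\bf if} $\nu>\mu$ {\bf then} let $t_2=t$ and $\nu=\nu-\mu$ {\bf else} let $t_1=t$ and $\mu=\mu-\nu$;\\
8\>\>\}\\
9\>\>build $Q$ by Lemma~\ref{lem:splice} from the record of least value;\\
10\>\>build $Q'$ by adding to $Y_t$ the cut of Lemma~\ref{lem:cut};\\
11\>\>{\bf return} whichever of $Q$ and $Q'$ has smaller loss;
\end{tabbing}
\hrule
\caption{Finding at most $k+1$ segments with loss at most $E_k$.}\label{fig:extra}
\end{figure}

\begin{theorem}\label{thm:extra}
Algorithm $\mbox{\sc extra}$ finds a segmentation with at most $k+1$ segments and loss at most $E_k$ in $O(n\log^3n)$ time.
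\end{theorem}

\begin{proof}
Step~1 takes $O(n\log^3n)$ time by Lemma~\ref{lem:bisect} and Theorem~\ref{thm:upper}. Throughout the loop we have $\mu,\nu\ge1$, $\#Y_{t_1}=k-\mu$, and $\#Y_{t_2}=k+\nu$. So Step~4 succeeds in $O(\log n)$ time. Since $\mu+\nu$ decreases, there are at most $n$ iterations. The final $Y_t$ has exactly $k$ segments. Hence both $Q$ and $Q'$ have at most $k+1$ segments.

If some recorded value is at most $E_k$, then $\loss(Q)\le E_k$ by Lemma~\ref{lem:splice}. Otherwise every iteration satisfies
\begin{equation}\label{eq:step}
\ex(Y_t)<\ex(Y_{t_1})+\ex(Y_{t_2}).
\end{equation}
Let $\Psi=\nu\ex(Y_{t_1})+\mu\ex(Y_{t_2})$. Initially $\Psi\le E_k/n^2$. Step~7 replaces $\Psi$ by one of
\[
(\nu-\mu)\ex(Y_{t_1})+\mu\ex(Y_t)\qquad\mbox{and}\qquad\nu\ex(Y_t)+(\mu-\nu)\ex(Y_{t_2}),
\]
and by (\ref{eq:step}) both are smaller than $\Psi$. In the last iteration $\mu=\nu$, so (\ref{eq:step}) gives $\mu\ex(Y_t)<\Psi\le E_k/n^2$. Thus $\loss(Y_t)\le(1+n^{-2})E_k$. By Lemma~\ref{lem:cut},
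\[
\loss(Q')\le(1-n^{-2})(1+n^{-2})E_k\le E_k.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Acharya} J.~Acharya, I.~Diakonikolas, C.~Hegde, J.~Li, and L.~Schmidt. Fast and near-optimal algorithms for approximating distributions by histograms. In \emph{Proc.\ PODS}, 2015.

\bibitem{AST} A.~Aggarwal, B.~Schieber, and T.~Tokuyama. Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. \emph{Discrete \& Computational Geometry}, 12, 1994.

\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42(4), 1995.

\bibitem{Ancona} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In \emph{Proc.\ ICALP}, 2019.

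\bibitem{AL} I.~E. Auger and C.~E. Lawrence. Algorithms for the optimal identification of segment neighborhoods. \emph{Bulletin of Mathematical Biology}, 51(1), 1989.

\bibitem{Bellman} R.~Bellman. On the approximation of curves by line segments using dynamic programming. \emph{Communications of the ACM}, 4(6), 1961.

\bibitem{BBM} J.~V. Braun, R.~K. Braun, and H.-G. M\"uller. Multiple changepoint fitting via quasilikelihood, with application to DNA sequence segmentation. \emph{Biometrika}, 87(2), 2000.

\bibitem{CL} K.-M. Chung and H.-I. Lu. An optimal algorithm for the maximum-density segment problem. arXiv:cs/0311020, 2003.

\bibitem{Fisher} W.~D. Fisher. On grouping for maximum homogeneity. \emph{Journal of the American Statistical Association}, 53, 1958.

\bibitem{GKS} S.~Guha, N.~Koudas, and K.~Shim. Approximation and streaming algorithms for histogram construction problems. \emph{ACM Transactions on Database Systems}, 31(1), 2006.

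\bibitem{Jackson} B.~Jackson, J.~D. Scargle, et~al. An algorithm for optimal partitioning of data on an interval. \emph{IEEE Signal Processing Letters}, 12(2), 2005.

\bibitem{Jagadish} H.~V. Jagadish, N.~Koudas, S.~Muthukrishnan, V.~Poosala, K.~C. Sevcik, and T.~Suel. Optimal histograms with quality guarantees. In \emph{Proc.\ VLDB}, 1998.

\bibitem{Killick} R.~Killick, P.~Fearnhead, and I.~A. Eckley. Optimal detection of changepoints with a linear computational cost. \emph{Journal of the American Statistical Association}, 107, 2012.

\bibitem{KP} T.~Kociumaka and A.~Polak. Bellman--Ford is optimal for shortest hop-bounded paths. In \emph{Proc.\ ESA}, 2023.

\bibitem{LVW} A.~Lincoln, V.~Vassilevska Williams, and R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. In \emph{Proc.\ SODA}, 2018.

\bibitem{Maidstone} R.~Maidstone, T.~Hocking, G.~Rigaill, and P.~Fearnhead. On optimal multiple changepoint algorithms for large data. \emph{Statistics and Computing}, 27, 2017.

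\bibitem{Picard} F.~Picard, S.~Robin, M.~Lavielle, C.~Vaisse, and J.-J. Daudin. A statistical approach for array CGH data analysis. \emph{BMC Bioinformatics}, 6, 2005.

\bibitem{PS} A.~Potechin and J.~Shallit. Lengths of words accepted by nondeterministic finite automata. \emph{Information Processing Letters}, 162, 2020.

\bibitem{Rappaport} D.~Rappaport. Computing the furthest site Voronoi diagram for a set of discs. In \emph{Proc.\ WADS}, 1989.

\bibitem{Rigaill} G.~Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with $1$ to $K_{\max}$ change-points. \emph{Journal de la Soci\'et\'e Fran\c{c}aise de Statistique}, 156(4), 2015.

\bibitem{DUST} V.~Runge, C.~Truong, and S.~Quern\'e. DUST: a duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467, 2025.

\bibitem{Schieber} B.~Schieber. Computing a minimum weight $k$-link path in graphs with the concave Monge property. \emph{Journal of Algorithms}, 29(2), 1998.

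\bibitem{SA} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\bibitem{Tatti} N.~Tatti. Strongly polynomial efficient approximation scheme for segmentation. arXiv:1805.11170, 2018.

\end{thebibliography}

\end{document}
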